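\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\bV}{\overline{V}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A lower bound for the quantum dimensions of twisted modules over a vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
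\maketitle

\begin{abstract}
Let $V$ be a simple self-dual vertex operator algebra of CFT type and $g$ an automorphism of $V$ of finite order.
We prove a dimension inequality which says that no non-zero $g$-twisted weak $V$-module is smaller than $V$.
It implies that the quantum dimension of a twisted module is at least the length of the module, and in particular at least $1$.
We do not assume that $V$ is rational, $C_2$-cofinite, or finitely generated.
We also show that, as $V$ varies, the quantum dimensions of irreducible modules are dense in $[1,\infty)$,
and that without self-duality they can be arbitrarily close to $0$.
\end{abstract}

\section{Introduction}\label{section:introduction}
Let $V=\oplus_{n=0}^{\infty}V_n$ be a vertex operator algebra (cf.\ \cite{FHL,LL}) of CFT type, so that $V_0=\C\vac$,
and let $g$ be an automorphism of $V$ of finite order $T$.
For an admissible $g$-twisted $V$-module $M=\oplus_{k\in(1/T)\Z_{\geq0}}M(k)$ and $0<q<1$, put
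\begin{align}
H_M(q)=\sum_{k\in(1/T)\Z_{\geq0}}(\dim M(k))q^{k}\in[0,\infty].
\end{align}
If $H_V(q)$ is finite for $0<q<1$, then the {\it quantum dimension} of $M$ is
\begin{align}\label{eq:qdim}
\qdim_VM=\lim_{q\to1^-}\frac{H_M(q)}{H_V(q)},
\end{align}
whenever the limit exists in $[0,\infty]$.
The character of an irreducible module differs from $H_M(q)$ only by a power of $q$, so this is the notion studied by Dong, Jiao, and Xu \cite{DJX}.
It serves as the dimension of $M$ over $V$. In the Galois theory of vertex operator algebras it takes the place of the degree of a field extension.
A basic problem is to find the range of its values.
The definition does not prevent a non-zero module from having quantum dimension $1/2$, or even $0$.

The behaviour of characters as $q\to1^-$ was studied by Kac and Wakimoto \cite{KW} for modular invariant representations of affine Lie algebras and of the Virasoro algebra.
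Suppose that $V$ is simple, self-dual, rational, and $C_2$-cofinite, and that every irreducible module other than $V$ has positive lowest weight.
It is proved in \cite{DJX} that the quantum dimension of an irreducible $V$-module then exists and belongs to
\begin{align}\label{eq:Jones}
\{2\cos(\pi/n)\ |\ n=3,4,\ldots\}\cup[2,\infty).
\end{align}
In particular it is at least $1$.
Quantum dimensions of twisted modules were computed under similar hypotheses in \cite{DRX}.
These results rest on the modular invariance of trace functions and on the Verlinde formula.
Beyond the rational case there are computations for particular algebras with known characters, such as the singlet algebras \cite{CM}
and the affine vertex algebras and $W$-algebras at admissible levels \cite{AvEM}.
In the latter paper the asymptotics of characters are used to prove that certain embeddings of vertex algebras are isomorphisms.
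For a general $V$ one has neither modular invariance nor character formulas, and to our knowledge it has been open even whether the quantum dimension of a non-zero module must be positive.

In this paper we prove the lower bound $1$ for all simple self-dual vertex operator algebras of CFT type, and we show that it is the best possible statement about the range.
The bound follows from an inequality between dimensions that involves no limit and holds for twisted weak modules, which need not be graded.
For a homogeneous $a\in V$ and $k\in(1/T)\Z$, let $o_k(a)=a_{\wt a-1-k}$ be the mode of $a$ of degree $k$, and extend $o_k$ linearly to $V$.
The algebra $V$ has a unique simple quotient, which we denote by $\bV$.
By \cite{Li1994}, a simple $V$ is self-dual if and only if $L(1)V_1=0$.
Our main result does not require $V$ itself to be simple:

\begin{theorem}\label{theorem:main}
Let $V$ be a vertex operator algebra of CFT type with $L(1)V_1=0$,
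$g$ an automorphism of $V$ of finite order $T$,
$M$ a $g$-twisted weak $V$-module, and $u$ a non-zero element of $M$.
Then for every $N\in\Z_{\geq0}$,
\begin{align}\label{eq:main}
\sum_{\substack{k\in(1/T)\Z\\ |k|\leq N+1/2}}\dim o_k(V)u\ \geq\ \sum_{n=0}^{N}\dim\bV_n.
\end{align}
\end{theorem}

Taking for $u$ a vector of lowest degree in an admissible module, we obtain the following:

\begin{corollary}\label{corollary:qdim}
Let $V$ and $g$ be as in Theorem \ref{theorem:main} and $M$ an admissible $g$-twisted $V$-module.
\begin{enumerate}
\item If $M(0)\neq0$, then for all $N\in\Z_{\geq0}$ and $0<q<1$,
\begin{align}\label{eq:admissible}
\sum_{k\leq N+1/2}\dim M(k)\geq\sum_{n=0}^{N}\dim\bV_n
\quad\mbox{and}\quad
H_M(q)\geq q^{1/2}H_{\bV}(q).
\end{align}
When $g=1$, the factor $q^{1/2}$ can be omitted.
\item If $H_{\bV}(q)$ is finite for $0<q<1$, then the length of $M$ as an admissible module is at most
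\begin{align}
\liminf_{q\to1^-}\frac{H_M(q)}{H_{\bV}(q)}.
\end{align}
\end{enumerate}
In particular, if $V$ is simple and self-dual, $M\neq0$, and $\qdim_VM$ exists, then $\qdim_VM\geq1$.
If moreover $\qdim_VM<2$, then $M$ is irreducible.
\end{corollary}

We make no claim about the existence of the limit \eqref{eq:qdim}; the bound holds for the lower limit.
Note also that $M$ need not be a $\bV$-module.
For instance, if $V$ is a universal affine vertex operator algebra at an arbitrary non-critical level,
then \eqref{eq:admissible} says that the irreducible vacuum module is the smallest positive energy module of that level.
The same holds for the Virasoro algebra at every central charge.
An application to extensions of vertex operator algebras is given in Corollary \ref{corollary:extension}.

Our second result shows that the gaps in \eqref{eq:Jones} disappear outside the rational case, and that self-duality cannot be dropped:

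\begin{theorem}\label{theorem:values}
Let $\alpha$ be a rational number with $0\leq\alpha<1/2$.
\begin{enumerate}
\item There are a simple self-dual vertex operator algebra $V$ of CFT type and an irreducible $V$-module $M$ with $\qdim_VM=1/\cos(\pi\alpha)$.
\item There are a simple vertex operator algebra $V$ of CFT type and an irreducible $V$-module $M$ with $\qdim_VM=\cos(\pi\alpha)$.
\end{enumerate}
Hence the finite quantum dimensions of irreducible modules over simple self-dual vertex operator algebras of CFT type form a dense subset of $[1,\infty)$.
This remains true if twisted modules are included.
\end{theorem}

Here is the idea of the proof of Theorem \ref{theorem:main}.
The Borcherds identity converts a certain sum of $2N+1$ commutators $[o_{-k}(a),o_k(b)]$ into single modes of the products $a_jb$ with $j\geq2N$.
We regard a matrix coefficient of this sum as a bilinear form in $a$ and $b$, and estimate its rank in two ways.
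The commutators factor through the spaces $o_{\pm k}(V)u$, which gives an upper bound.
The products $a_jb$ vanish if $\wt a+\wt b\leq2N$ and are multiples of $\vac$ if $\wt a+\wt b=2N+1$.
The form is therefore block triangular with diagonal blocks independent of $M$, which gives a lower bound (Lemma \ref{lemma:key}).
The ranks of these blocks were introduced by Dong, Gao, Ren, and Zhu \cite{DGRZ},
who use them to compare the characters of vertex algebras attached to the points of the associated variety.

Section \ref{section:preliminary} contains the two estimates.
In Section \ref{section:proof} we construct the modules needed for Theorem \ref{theorem:values} and then prove the results stated above.

\section{Preliminary}\label{section:preliminary}
In this section $(V,Y,\vac,\omega)$ is a vertex operator algebra over $\C$ of CFT type:
$V=\oplus_{n=0}^\infty V_n$, $V_0=\C\vac$, and $\dim V_n<\infty$ for all $n$.
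We write $Y(a,x)=\sum_{n\in\Z}a_nx^{-n-1}$ and $L(n)=\omega_{n+1}$, and we put $\wt a=n$ for $a\in V_n$.
We fix $g\in\Aut V$ of finite order $T$ and set
\begin{align}
V^r=\{a\in V\ |\ ga=e^{-2\pi\sqrt{-1}r/T}a\}\quad\mbox{and}\quad V^r_n=V^r\cap V_n
\end{align}
for $r\in\Z$.

\subsection{Bilinear forms on $V$}
For positive integers $i$ and $j$, define a bilinear form $B_{i,j}:V_i\times V_j\to\C$ by
\begin{align}
a_{i+j-1}b=B_{i,j}(a,b)\vac,
\end{align}
and for a positive integer $s$ put
\begin{align}\label{eq:rho}
\rho_s=\sum_{i=1}^{s-1}\rank B_{i,s-i}.
\end{align}
The relations $(L(-1)a)_n=[L(-1),a_n]=-na_{n-1}$ give
\begin{align}\label{eq:translation}
B_{i+1,j}(L(-1)a,b)=-(i+j)B_{i,j}(a,b),\qquad
B_{i,j+1}(a,L(-1)b)=(i+j)B_{i,j}(a,b).
\end{align}
Since $B_{i,j}$ is $g$-invariant, it vanishes on $V^r_i\times V^{r'}_j$ unless $r+r'\equiv0\pmod T$. Thus
\begin{align}\label{eq:rank-split}
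\rank B_{i,j}=\sum_{r=0}^{T-1}\rank\big(B_{i,j}|_{V^r_i\times V^{-r}_j}\big).
\end{align}

Suppose that $L(1)V_1=0$. By \cite{Li1994}, $V$ has a symmetric invariant bilinear form $(\ ,\ )$ with $(\vac,\vac)=1$.
Distinct weight spaces are orthogonal, $L(1)$ is adjoint to $L(-1)$, and
\begin{align}\label{eq:invariance}
(a_nb,c)=(-1)^h(b,a_{2h-2-n}c)
\end{align}
for $b,c\in V$ and $a\in Q_h=\{a\in V_h\ |\ L(1)a=0\}$.
The radical $\Rad V$ of this form is the unique maximal ideal of $V$, so $\bV=V/\Rad V$.

For a finitely strongly generated $V$, a formula for $\rho_s$ is given in \cite[Theorem 4]{DGRZ} (see Remark \ref{remark:general}).
We need the following estimate, which requires no finite generation.

\begin{lemma}\label{lemma:rank}
Assume $L(1)V_1=0$. Then $\rank B_{i,j}\geq\dim\bV_{\min\{i,j\}}$ for all $i,j\geq1$. Hence for $N\in\Z_{\geq0}$,
\begin{align}\label{eq:rho-lower}
\rho_{2N+1}\geq2\sum_{n=1}^N\dim\bV_n.
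\end{align}
\end{lemma}
\begin{proof}
We first check the well-known decomposition
\begin{align}\label{eq:quasi-primary}
V_m=\sum_{h=1}^mL(-1)^{m-h}Q_h\qquad(m\geq1)
\end{align}
by induction on $m$. The case $m=1$ is our assumption. Let $m\geq2$.
For $a\in Q_h$ and $j\geq0$ we have $L(1)L(-1)^{j+1}a=(j+1)(2h+j)L(-1)^ja$.
The induction hypothesis therefore gives $L(1)L(-1)V_{m-1}=V_{m-1}$.
It follows that $V_m=Q_m+L(-1)V_{m-1}$, and \eqref{eq:quasi-primary} holds for $m$.

Let $a\in Q_h$ and $b\in Q_{h'}$ with $h,h'\geq1$. By \eqref{eq:invariance},
\begin{align}
B_{h,h'}(a,b)=(a_{h+h'-1}b,\vac)=(-1)^h(b,a_{h-h'-1}\vac).
\end{align}
The vector $a_{h-h'-1}\vac$ is zero if $h>h'$.
If $h<h'$, then it lies in $L(-1)V$ and is orthogonal to $b$. Thus
\begin{align}\label{eq:B-quasi-primary}
B_{h,h'}(a,b)=\delta_{h,h'}(-1)^h(a,b).
\end{align}

Now let $a\in V_m$ satisfy $B_{m,m}(a,V_m)=0$, and write $a=\sum_{h=1}^mL(-1)^{m-h}a^{(h)}$ with $a^{(h)}\in Q_h$.
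For $b\in Q_h$, the number $B_{m,m}(a,L(-1)^{m-h}b)$ is a non-zero multiple of $(a^{(h)},b)$ by \eqref{eq:translation} and \eqref{eq:B-quasi-primary}.
So $a^{(h)}$ is orthogonal to $Q_h$.
It is also orthogonal to $L(-1)V_{h-1}$, and hence belongs to $\Rad V$.
Therefore $a\in\Rad V$, which shows that $\rank B_{m,m}\geq\dim\bV_m$.

Finally, let $m=\min\{i,j\}$.
By \eqref{eq:translation}, the form $(a,b)\mapsto B_{i,j}(L(-1)^{i-m}a,L(-1)^{j-m}b)$ on $V_m\times V_m$ is a non-zero multiple of $B_{m,m}$.
Hence $\rank B_{i,j}\geq\dim\bV_m$.
As $i$ runs from $1$ to $2N$, the number $\min\{i,2N+1-i\}$ takes each of the values $1,\ldots,N$ twice, and \eqref{eq:rho-lower} follows.
\end{proof}

\subsection{Twisted weak modules}
In this subsection we do not assume $L(1)V_1=0$.
We use the definitions of \cite{DLM}, with the twisted Jacobi identity written in components.

\begin{definition}
A {\it $g$-twisted weak $V$-module} is a vector space $M$ together with linear maps $V\ni a\mapsto a_n\in\End_{\C}M$, $n\in(1/T)\Z$, having the following properties:
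\begin{enumerate}
\item For $a\in V$ and $u\in M$, $a_nu=0$ if $n$ is sufficiently large.
\item $\vac_n=\delta_{n,-1}\id_M$, and $a_n=0$ if $a\in V^r$ and $n\notin r/T+\Z$.
\item (Borcherds identity) For $a\in V^r$, $b\in V^{r'}$, $l\in\Z$, $m\in r/T+\Z$, and $n\in r'/T+\Z$,
\begin{align}\label{eq:Borcherds}
\sum_{i=0}^\infty\binom{m}{i}(a_{l+i}b)_{m+n-i}
=\sum_{i=0}^\infty(-1)^i\binom{l}{i}\big(a_{m+l-i}b_{n+i}-(-1)^lb_{n+l-i}a_{m+i}\big).
\end{align}
\end{enumerate}
An {\it admissible $g$-twisted $V$-module} is a $g$-twisted weak $V$-module with a grading $M=\oplus_{k\in(1/T)\Z}M(k)$
such that $M(k)=0$ for $k<0$ and $o_k(V)M(j)\subset M(j+k)$ for all $j,k\in(1/T)\Z$.
Its {\it length} is the supremum of the lengths of the strictly increasing chains of graded submodules.
\end{definition}

Let $M$ be a $g$-twisted weak $V$-module and $N\in\Z_{\geq0}$.
For $r=0,\ldots,T-1$, let $\theta_r$ be the element of $r/T+\Z$ with $-1/2\leq\theta_r<1/2$, and put
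\begin{align}
k(r,i)=\theta_r+N-i\qquad(i=0,\ldots,2N).
\end{align}
The map $(r,i)\mapsto k(r,i)$ is a bijection onto the set
\begin{align}\label{eq:K}
K=\{k\in(1/T)\Z\ |\ -N-1/2\leq k<N+1/2\}.
\end{align}
For $a\in V^r$ and $b\in V^{-r}$, define an operator on $M$, bilinear in $a$ and $b$, by
\begin{align}\label{eq:C}
C_r(a,b)=\sum_{i=0}^{2N}(-1)^i\binom{2N}{i}\big[o_{-k(r,i)}(a),o_{k(r,i)}(b)\big].
\end{align}

\begin{lemma}\label{lemma:commutator}
Let $h,h'\geq1$, $a\in V^r_h$, and $b\in V^{-r}_{h'}$. Then
\begin{align}
C_r(a,b)=
\begin{cases}
0&\mbox{if }h+h'\leq2N,\\
B_{h,h'}(a,b)\id_M&\mbox{if }h+h'=2N+1.
\end{cases}
\end{align}
\end{lemma}
\begin{proof}
We apply \eqref{eq:Borcherds} with
\begin{align}
l=2N,\qquad m=h-1+\theta_r-N,\qquad n=h'-1-\theta_r-N.
\end{align}
For $i=0,\ldots,2N$ we have
\begin{align}
a_{m+l-i}b_{n+i}&=o_{-k(r,i)}(a)\,o_{k(r,i)}(b),\nonumber\\
b_{n+l-i}a_{m+i}&=o_{k(r,2N-i)}(b)\,o_{-k(r,2N-i)}(a).
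\end{align}
The coefficient $(-1)^i\binom{2N}{i}$ is unchanged by $i\mapsto2N-i$, so the right-hand side of \eqref{eq:Borcherds} is $C_r(a,b)$.
The vector $a_{2N+i}b$ has weight $h+h'-2N-1-i=m+n-i+1$. Hence
\begin{align}\label{eq:C-iterate}
C_r(a,b)=\sum_{i=0}^\infty\binom{m}{i}o_0(a_{2N+i}b).
\end{align}
If $h+h'\leq2N$, then every $a_{2N+i}b$ has negative weight and vanishes.
If $h+h'=2N+1$, then only the term $i=0$ remains, and it equals $B_{h,h'}(a,b)o_0(\vac)=B_{h,h'}(a,b)\id_M$.
\end{proof}

The next lemma is the main step towards Theorem \ref{theorem:main}.

\begin{lemma}\label{lemma:key}
Let $M$ be a $g$-twisted weak $V$-module, $0\neq u\in M$, and $N\in\Z_{\geq0}$. Then
\begin{align}\label{eq:key}
\sum_{\substack{k\in(1/T)\Z\\ |k|\leq N+1/2}}\dim o_k(V)u\ \geq\ 1+\frac{\rho_{2N+1}}{2}.
\end{align}
\end{lemma}
\begin{proof}
Put $d_k=\dim o_k(V)u$. We may assume that $d_k<\infty$ for $|k|\leq N+1/2$.
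Choose a linear map $f:M\to\C$ with $f(u)=1$.
For $r=0,\ldots,T-1$, consider the bilinear form
\begin{align}
D_r:\Big(\bigoplus_{h=1}^{2N}V^r_h\Big)\times\Big(\bigoplus_{h=1}^{2N}V^{-r}_h\Big)\to\C,\qquad
D_r(a,b)=f(C_r(a,b)u).
\end{align}

We write $D_r$ as a block matrix whose $(i,j)$ block, for $1\leq i,j\leq2N$, is its restriction to $V^r_i\times V^{-r}_{2N+1-j}$.
By Lemma \ref{lemma:commutator}, this block is zero for $i<j$ and is the restriction of $B_{i,2N+1-i}$ for $i=j$.
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, whether or not these are square.
By \eqref{eq:rho} and \eqref{eq:rank-split} we obtain
\begin{align}\label{eq:lower}
\sum_{r=0}^{T-1}\rank D_r\geq\rho_{2N+1}.
\end{align}

On the other hand, by \eqref{eq:C} the form $D_r$ is a linear combination of the restrictions of the forms
\begin{align}\label{eq:E}
E_k(a,b)=f(o_{-k}(a)o_k(b)u)-f(o_k(b)o_{-k}(a)u)\qquad(a,b\in V)
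\end{align}
with $k=k(r,0),\ldots,k(r,2N)$.
The first term of \eqref{eq:E} depends on $b$ only through $o_k(b)u$, so it has rank at most $d_k$.
The second depends on $a$ only through $o_{-k}(a)u$, so it has rank at most $d_{-k}$. Thus
\begin{align}\label{eq:rankE}
\rank E_k\leq d_k+d_{-k}.
\end{align}
For $k=0$ this can be improved. Since $u=o_0(\vac)u\in o_0(V)u$, the linear map
\begin{align}
p:V\to M,\qquad p(a)=o_0(a)u-f(o_0(a)u)u
\end{align}
takes values in $o_0(V)u\cap\ker f$, which has dimension $d_0-1$.
We have $E_0(a,b)=f(o_0(a)p(b))-f(o_0(b)p(a))$, and hence
\begin{align}\label{eq:rankE0}
\rank E_0\leq2d_0-2.
\end{align}
Each $k\in K$ occurs for exactly one pair $(r,i)$, and $0\in K$. It follows from \eqref{eq:rankE} and \eqref{eq:rankE0} that
\begin{align}\label{eq:upper}
\sum_{r=0}^{T-1}\rank D_r\leq\sum_{k\in K}\rank E_k\leq-2+2\sum_{|k|\leq N+1/2}d_k.
\end{align}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we get \eqref{eq:key}.
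\end{proof}

\begin{remark}\label{remark:general}
Lemma \ref{lemma:key} also gives information when $L(1)V_1\neq0$.
Suppose that $V$ is finitely strongly generated.
In \cite[Theorem 4]{DGRZ}, a simple M\"obius vertex algebra ${\mathcal A}=\oplus_{d\in(1/2)\Z_{\geq0}}{\mathcal A}(d)$ is attached to the origin of the associated variety of $V$, and it is shown that
\begin{align}
\sum_{d}(\dim{\mathcal A}(d))q^{2d}=1+\frac{1-q}{1+q}\sum_{s=1}^\infty\rho_sq^s.
\end{align}
The right-hand side of \eqref{eq:key} is therefore equal to $\sum_{d\leq N}\dim{\mathcal A}(d)+\frac12\dim{\mathcal A}(N+1/2)$.
So for such $V$ the inequality \eqref{eq:main} holds with $\sum_{d\leq N}\dim{\mathcal A}(d)$ on its right-hand side.
\end{remark}

\section{The modules $U^{(\alpha)}$ and Proofs of the main results}\label{section:proof}
We begin with the examples for Theorem \ref{theorem:values}.
They are obtained by spectral flow from cyclic fixed point subalgebras of the $\beta\gamma$-system.

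\subsection{The algebra $U$ and its modules}
Let $S$ be the $\beta\gamma$-system (cf.\ \cite[Section 3.6]{K}).
This vertex algebra is generated by $\phi^+$ and $\phi^-$, whose modes satisfy
\begin{align}
[\phi^+_i,\phi^-_j]=\delta_{i+j,-1},\qquad[\phi^+_i,\phi^+_j]=[\phi^-_i,\phi^-_j]=0.
\end{align}
As a vector space, $S$ is the polynomial ring in the variables $\phi^\pm_{-1},\phi^\pm_{-2},\ldots$.
It is irreducible under these modes, so $S$ is simple.
It has a conformal vector $\omega$ of central charge $-1$ for which $\phi^+$ and $\phi^-$ have weight $1/2$.
A suitable multiple $J$ of $\phi^+_{-1}\phi^-$ satisfies
\begin{align}\label{eq:J}
J_0\phi^\pm=\pm\phi^\pm,\qquad J_0J=0,\qquad J_1J=-\vac,\qquad L(i)J=0\quad(i\geq1).
\end{align}
Fix a positive even integer $n$, and let $U$ be the sum of the eigenspaces of $J_0$ on $S$ with eigenvalues in $n\Z$.

\begin{lemma}\label{lemma:U}
The subalgebra $U$, with the conformal vector $\omega$, is a simple self-dual vertex operator algebra of CFT type.
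\end{lemma}
\begin{proof}
A monomial in $U$ has an even number of factors, so its weight is an integer. Thus $U$ is of CFT type.
The space $U_1$ is spanned by $J$ and by eigenvectors of $J_0$ with non-zero eigenvalues.
Since $L(1)$ commutes with $J_0$ and $L(1)J=0$, we have $L(1)U_1=0$.

It remains to prove simplicity, for which we argue as in \cite{DM1997}.
Let $0\neq v\in U$. The $S$-submodule of $S$ generated by $v$ is $S$, and it is spanned by the vectors $a_iv$ with $a\in S$ and $i\in\Z$ (cf.\ \cite[Section 4.5]{LL}).
So $\vac$ is a sum of such vectors. Applying the $J_0$-equivariant projection of $S$ onto $U$, we may take all the elements $a$ in $U$.
Hence every non-zero ideal of $U$ contains $\vac$.
\end{proof}

We use the following construction of Li \cite{Li1997}.
Let $h\in U_1$ satisfy $L(i)h=0$ for $i\geq1$, $h_0h=0$, and $h_1h\in\Q\vac$, and suppose that $h_0$ acts semisimply on $U$ with integer eigenvalues. Put
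\begin{align}
\Delta(h,x)=x^{h_0}\exp\Big(-\sum_{i=1}^\infty\frac{h_i}{i}(-x)^{-i}\Big).
\end{align}
Then $a\mapsto Y(\Delta(h,x)a,x)$ makes the vector space $U$ a weak $U$-module.
This module is irreducible, because $U$ is simple and $\Delta(h,x)$ is invertible.

Let $\alpha\in(1/n)\Z$ with $|\alpha|<1/2$. We denote by $U^{(\alpha)}$ the module obtained from $h=\alpha J$. By \eqref{eq:J},
\begin{align}
\Delta(\alpha J,x)\omega=\omega+\alpha Jx^{-1}-\frac{\alpha^2}{2}\vac x^{-2},\qquad
\Delta(\alpha J,x)J=J-\alpha\vac x^{-1}.
\end{align}
So the modes $\omega_1$ and $J_0$ act on $U^{(\alpha)}$ as the operators
\begin{align}\label{eq:flow}
L(0)+\alpha J_0-\alpha^2/2\quad\mbox{and}\quad J_0-\alpha
\end{align}
on $U$, respectively.
The operator $L(0)+\alpha J_0$ has integer eigenvalues on $U$, and for $i\geq0$ a factor $\phi^\pm_{-i-1}$ of a monomial contributes $i+1/2\pm\alpha>0$ to the eigenvalue.
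Its eigenspaces are therefore finite dimensional and define an admissible grading of $U^{(\alpha)}$ with $U^{(\alpha)}(0)=\C\vac$.

\begin{lemma}\label{lemma:limit}
For $\alpha\in(1/n)\Z$ with $|\alpha|<1/2$, the series $H_{U^{(\alpha)}}(q)$ converges for $0<q<1$, and
\begin{align}
\lim_{q\to1^-}\frac{H_{U^{(\alpha)}}(q)}{H_U(q)}=\frac{1}{\cos(\pi\alpha)}.
\end{align}
\end{lemma}
\begin{proof}
Counting monomials, we find
\begin{align}
H_{U^{(\alpha)}}(q)=\frac1n\sum_{\zeta^n=1}P_\alpha(\zeta,q),\qquad
P_\alpha(\zeta,q)=\prod_{s\in1/2+\Z_{\geq0}}\frac{1}{(1-\zeta q^{s+\alpha})(1-\zeta^{-1}q^{s-\alpha})},
\end{align}
and the products converge for $0<q<1$. Since $|1-\zeta y|\geq1-y$ for $0<y<1$, we have
\begin{align}
\frac{|P_\alpha(\zeta,q)|}{P_\alpha(1,q)}\leq\frac{1-q^{1/2+\alpha}}{|1-\zeta q^{1/2+\alpha}|}.
\end{align}
For $\zeta\neq1$ the right-hand side tends to $0$ as $q\to1^-$.
As $U=U^{(0)}$, it suffices to find the limit of $P_\alpha(1,q)/P_0(1,q)$. With $q=e^{-2t}$,
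\begin{align}
\frac{P_0(1,q)}{P_\alpha(1,q)}
=\prod_{s\in1/2+\Z_{\geq0}}\frac{\sinh((s+\alpha)t)\sinh((s-\alpha)t)}{\sinh^2(st)}
=\prod_{s\in1/2+\Z_{\geq0}}\Big(1-\frac{\sinh^2(\alpha t)}{\sinh^2(st)}\Big).
\end{align}
The function $(\sinh y)/y$ is increasing for $y>0$, so $\sinh^2(\alpha t)/\sinh^2(st)\leq\alpha^2/s^2<1$.
By dominated convergence we may let $t\to0^+$ in each factor.
The limit is $\prod_{s}(1-\alpha^2/s^2)=\cos(\pi\alpha)$.
\end{proof}

\subsection{Proofs of Theorem \ref{theorem:main}, Corollary \ref{corollary:qdim}, and Theorem \ref{theorem:values}}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Lemma \ref{lemma:key}, the left-hand side of \eqref{eq:main} is at least $1+\rho_{2N+1}/2$.
By Lemma \ref{lemma:rank} and $\dim\bV_0=1$, this number is at least $\sum_{n=0}^N\dim\bV_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:qdim}]
(1) Take $0\neq u\in M(0)$. Then $o_k(V)u\subset M(k)$, which is zero for $k<0$.
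So the first inequality in \eqref{eq:admissible} follows from Theorem \ref{theorem:main}.
For the second we may assume that every $M(k)$ is finite dimensional.
Let $\mu_1\leq\mu_2\leq\cdots$ and $\nu_1\leq\nu_2\leq\cdots$ be the degrees of the members of homogeneous bases of $M$ and $\bV$, respectively.
The first inequality with $N=\nu_i$ shows that $M$ has at least $i$ basis vectors of degree at most $\nu_i+1/2$. Thus $\mu_i\leq\nu_i+1/2$, and
\begin{align}
H_M(q)=\sum_iq^{\mu_i}\geq q^{1/2}\sum_iq^{\nu_i}=q^{1/2}H_{\bV}(q).
\end{align}
If $g=1$, then $\mu_i$ is an integer, and hence $\mu_i\leq\nu_i$.

(2) Let $M^0\subsetneq M^1\subsetneq\cdots\subsetneq M^\ell$ be graded submodules of $M$, and let $k_j$ be the lowest degree occurring in $M^j/M^{j-1}$.
We lower the grading of $M^j/M^{j-1}$ by $k_j$ and apply (1). This gives
\begin{align}
H_M(q)\geq\sum_{j=1}^\ell H_{M^j/M^{j-1}}(q)\geq\Big(\sum_{j=1}^\ell q^{k_j+1/2}\Big)H_{\bV}(q).
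\end{align}
Letting $q\to1^-$, we obtain $\ell\leq\liminf_{q\to1^-}H_M(q)/H_{\bV}(q)$.
The last assertions are the case $V=\bV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:values}]
Choose the even integer $n$ so that $n\alpha\in\Z$.
By Lemmas \ref{lemma:U} and \ref{lemma:limit}, the algebra $V=U$ and the module $M=U^{(\alpha)}$ satisfy (1).

For (2) we shift the conformal vector of $U$ (cf.\ \cite{DM2006}).
The vector $\omega'=\omega-\alpha L(-1)J$ is again a conformal vector, with Virasoro operators $L'(i)=L(i)+\alpha(i+1)J_i$.
Let $V$ be the vertex algebra $U$ equipped with $\omega'$.
Since $L'(0)=L(0)+\alpha J_0$, the algebra $V$ is a simple vertex operator algebra of CFT type and $H_V(q)=H_{U^{(\alpha)}}(q)$.
The module $M=U^{(-\alpha)}$ is an irreducible weak $V$-module, and by \eqref{eq:flow} the mode $\omega'_1$ acts on it as $L(0)$ plus a scalar.
So as a $V$-module it is graded by the eigenspaces of $L(0)$, and $H_M(q)=H_U(q)$.
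Lemma \ref{lemma:limit} now gives $\qdim_VM=\cos(\pi\alpha)$.

The final assertions follow from (1) and Corollary \ref{corollary:qdim}.
\end{proof}

We conclude with an application to extensions.
It shows that an extension of finite degree is finite in the sense of module theory, and that there is no degree strictly between $1$ and $2$.

\begin{corollary}\label{corollary:extension}
Let $V$ be a simple self-dual vertex operator algebra of CFT type such that $H_V(q)$ is finite for $0<q<1$,
and $W$ a vertex operator algebra containing $V$ as a subalgebra with the same conformal vector. Suppose that
\begin{align}
d=\liminf_{q\to1^-}\frac{\sum_{i\in\Z}(\dim W_i)q^i}{H_V(q)}
\end{align}
is finite. Then
\begin{enumerate}
\item $W$ has length at most $d$ as a $V$-module. In particular, $W=V$ if $d<2$.
\item If $W$ is simple, then only finitely many automorphisms of $W$ fix $V$ pointwise.
\end{enumerate}
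\end{corollary}
\begin{proof}
After a shift of the grading, $W$ is an admissible $V$-module. All its submodules are graded because $\omega\in V$.
So (1) follows from Corollary \ref{corollary:qdim}.
By (1), the $V$-module $W$ is generated by finitely many of its weight spaces.
These are finite dimensional and are preserved by $\End_VW$, so $\dim\End_VW<\infty$.
By \cite[Proposition 4.6]{DNRX}, if $V$ is a simple conformal subalgebra of a simple vertex operator algebra $W$ and $\End_VW$ is finite dimensional,
then the group of automorphisms of $W$ fixing $V$ pointwise is finite. This gives (2).
\end{proof}

\begin{remark}
For twisted modules the bound $N+1/2$ in \eqref{eq:main} cannot be replaced by $N$.
Let $V$ be the lattice vertex operator algebra $V_{\Z\gamma}$ with $\langle\gamma,\gamma\rangle=2$, and let $M=V_{\gamma/4+\Z\gamma}$,
a twisted module for an inner automorphism of order $2$.
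Each of $M(0)$, $M(1/2)$, and $M(1)$ has dimension $1$, whereas $\dim V_0+\dim V_1=4$.
For the untwisted module $M=V_{\gamma/2+\Z\gamma}$ we have $\dim M(0)=\dim M(1)=2$, so the first inequality in \eqref{eq:admissible} is an equality for $N=1$.
This example also shows that $\dim M(k)\geq\dim V_k$ can fail for an individual degree $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AvEM}
T.~Arakawa, J.~van Ekeren, and A.~Moreau,
\emph{Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras},
arXiv:2102.13462.

\bibitem{CM}
T.~Creutzig and A.~Milas,
\emph{False theta functions and the Verlinde formula},
Adv. Math. \textbf{262} (2014), 520--545.

\bibitem{DGRZ}
C.~Dong, X.~Gao, L.~Ren, and Y.~Zhu,
\emph{Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras},
arXiv:2612.50767.

\bibitem{DJX}
C.~Dong, X.~Jiao, and F.~Xu,
\emph{Quantum dimensions and quantum Galois theory},
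Trans. Amer. Math. Soc. \textbf{365} (2013), 6441--6469.

\bibitem{DLM}
C.~Dong, H.~Li, and G.~Mason,
\emph{Twisted representations of vertex operator algebras},
Math. Ann. \textbf{310} (1998), 571--600.

\bibitem{DM1997}
C.~Dong and G.~Mason,
\emph{On quantum Galois theory},
Duke Math. J. \textbf{86} (1997), 305--321.

\bibitem{DM2006}
C.~Dong and G.~Mason,
\emph{Shifted vertex operator algebras},
Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 67--80.

\bibitem{DNRX}
C.~Dong, S.-H.~Ng, L.~Ren, and F.~Xu,
\emph{Categorical orbifold theory},
arXiv:2611.15630.

\bibitem{DRX}
C.~Dong, L.~Ren, and F.~Xu,
\emph{On orbifold theory},
Adv. Math. \textbf{321} (2017), 1--30.

\bibitem{FHL}
I.~B. Frenkel, Y.-Z. Huang, and J.~Lepowsky,
\emph{On axiomatic approaches to vertex operator algebras and modules},
Mem. Amer. Math. Soc. \textbf{104} (1993), no.~494.

\bibitem{K}
V.~G. Kac,
\emph{Vertex algebras for beginners}, second edition,
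University Lecture Series, vol.~10, American Mathematical Society, 1998.

\bibitem{KW}
V.~G. Kac and M.~Wakimoto,
\emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras},
Proc. Nat. Acad. Sci. U.S.A. \textbf{85} (1988), 4956--4960.

\bibitem{LL}
J.~Lepowsky and H.~Li,
\emph{Introduction to vertex operator algebras and their representations},
Progress in Mathematics, vol.~227, Birkh\"auser, 2004.

\bibitem{Li1994}
H.~Li,
\emph{Symmetric invariant bilinear forms on vertex operator algebras},
J. Pure Appl. Algebra \textbf{96} (1994), 279--297.

\bibitem{Li1997}
H.~Li,
\emph{The physics superselection principle in vertex operator algebra theory},
J. Algebra \textbf{196} (1997), 436--457.

\end{thebibliography}

\end{document}
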